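# Optimal decay in Simpson's main estimates for cyclic harmonic $G$-bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We remove the splitness and regularity assumptions from the specialized Simpson's main estimate and obtain its optimal form, with a constant depending only on the Lie algebra. For an arbitrary Higgs field, we prove decay at the rate given by the least mass of a tree of trajectories. For semisimple Higgs fields, this rate is exact in the Toda case and on all sufficiently small discs.

## 1 Introduction

### 1.1 Harmonic bundles with large Higgs fields

#### 1.1.1 Simpson's main estimate

Let $(E,\theta)$ be a Higgs bundle on a connected Riemann surface $X$. A Hermitian metric $h$ is harmonic if $R(h)+[\theta,\theta^\dagger_h]=0$. The basic a priori bounds go back to Simpson [S2]. We use the following version from [M1]; see [M3, Theorems 1.2 and 1.3].

**Theorem 1.1.** *Fix a conformal metric on $X$ and a compact set $W\subset X$. There are $C,c>0$, depending only on these data, the rank and the spectral curve, such that the following holds on $W$ for $t\ge1$ and every harmonic metric $h$ of $(E,t\theta)$.*

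- $|t\theta|_h\le Ct$.
- *If $(E,\theta)=(E_1,\theta_1)\oplus(E_2,\theta_2)$ with disjoint spectral curves, then $|h(e_1,e_2)|\le Ce^{-ct}|e_1|_h|e_2|_h$ for $e_i\in E_i$.* ∎

#### 1.1.2 The specialized estimate

Let $G$ be a connected complex semisimple group with an automorphism $\sigma$ of finite order. Fix a primitive root of unity $\omega$ of that order, and let $\mathfrak g_j\subset\mathfrak g$ be the $\omega^j$-eigenspace of $\sigma$. Let $H$ be a closed subgroup between $G^\sigma$ and its identity component.

We consider a holomorphic principal $H$-bundle $\mathfrak P$ on $X$ and a holomorphic $\mathfrak P(\mathfrak g_1)$-valued $1$-form $\theta$. A metric is a section of the bundle associated with the space $\mathrm{Herm}(G)$ of maximal compact subgroups. Let $\mathrm{Harm}(\theta,\sigma)$ denote the set of $\sigma$-invariant harmonic metrics. The case $\sigma=\mathrm{id}$ covers all $G$-Higgs bundles.

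Mochizuki [M3] calls $(\sigma,\omega)$ *split* if $\mathfrak g_1$ contains regular semisimple elements and their centralizers meet $\mathfrak g_0$ trivially. If, in addition, $\theta$ is everywhere regular semisimple, there is a unique $h^{\rm can}\in\mathrm{Harm}(\theta,\sigma)$ with $[\theta,\theta^\dagger_{h^{\rm can}}]=0$. Write $h=h^{\rm can}e^{2v(h^{\rm can},h)}$.

**Theorem 1.2** ([M3, Theorem 1.13]). *Under these assumptions, for each compact $W\subset X$ there are $A_1,A_2>0$, depending on $W$ and the spectral data, such that $|v(h^{\rm can},h)|\le A_1e^{-A_2t}$ on $W$ for $t\ge1$ and $h\in\mathrm{Harm}(t\theta,\sigma)$.* ∎

The case of symmetric pairings was treated earlier in [LM, MS].

#### 1.1.3 Goal of this paper

The exponents in Theorems 1.1 and 1.2 are not specified. Nor are those of Sagman and Smillie [SS], who study decoupling for arbitrary Higgs fields. Explicit exponents were obtained by Collier and Li [CL] for cyclic Higgs bundles in the $\mathrm{SL}_n$ Hitchin section, and by Dumas–Neitzke [DN] and Mochizuki [M2] in rank two. Our goal is to find the rate of decay for general $G$, $\sigma$ and $\theta$.

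### 1.2 Main results

#### 1.2.1 Roots and the distance from decoupling

We assume throughout that $\theta$ has *constant type*, meaning that the multiplicity of the eigenvalue $0$ of $\operatorname{ad}\theta$ is constant. Every Higgs field satisfies this outside a discrete set. We exclude nilpotent $\theta$, for which the estimates below are empty.

The non-zero eigenvalues of $\operatorname{ad}\theta$ are locally nowhere vanishing holomorphic $1$-forms $\alpha$, which we call *roots*. Consider the length element $\min_\alpha|\alpha|$. Let $d(x)\in(0,\infty]$ be the infimum of the lengths of paths from $x$ that leave every compact subset of $X$.

Let $\theta=\theta_s+\theta_n$ be the Jordan decomposition. In the fibre over $x$, set
$$N_x=\{h\mid[\theta_s,(\theta_s)^\dagger_h]=0\},\qquad u_h(x)=\operatorname{dist}(h(x),N_x).$$
Under the assumptions of Theorem 1.2 we have $u_h=|v(h^{\rm can},h)|$ (Lemma 2.1). In general the $\sigma$-invariant part of $N_x$ can be unbounded, so no single metric can replace $N_x$.

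#### 1.2.2 The optimal uniform estimate

Set $\mathcal E(r)=1+\log(1/r)$ for $0<r\le1$, $\ \mathcal E(r)=\sqrt r\,e^{-2r}$ for $r>1$, and $\mathcal E(\infty)=0$.

**Theorem 1.3** (§3 and §5.1). *There is a constant $C$, depending only on $\mathfrak g$, such that for every $\sigma$, every semisimple $\theta$, every $t>0$ and every $h\in\mathrm{Harm}(t\theta,\sigma)$,*
$$u_h(x)\le C\,\mathcal E(t\,d(x))\qquad(x\in X).$$
*The function $\mathcal E$ is optimal over its whole range. Namely, let $(\sigma,\omega)$ be split and let $f\in\mathfrak g_1$ be regular semisimple. There is $c>0$ such that, for $\theta=f\,dz$ on any disc $\{|z|<R\}$, some $h\in\mathrm{Harm}(\theta,\sigma)$ satisfies $u_h(0)\ge c\,\mathcal E(d(0))$.*

In particular, $A_2$ in Theorem 1.2 can be any number less than $2\min_Wd$.

#### 1.2.3 Trees

For an individual Higgs field the decay can be faster. To describe it, we pass to the universal cover and assume that $X$ is simply connected. By a *disc* we mean a relatively compact simply connected domain with smooth boundary.

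Let $Y$ be a disc, $x\in\overline Y$ and $|\nu|=1$. A *tree* from $x$ with label $\alpha$ and phase $\nu$ is defined recursively, in finitely many steps. It starts with a path from $x$ in $\overline Y$, possibly constant, along which $\nu^{-1}\alpha$ is real and positive. At the end of this path, one of the following holds.

- The endpoint lies on $\partial Y$.
- Two trees of phase $\nu$ issue from the endpoint, and their labels $\beta,\gamma$ satisfy $\beta+\gamma=\alpha$.

The *mass* of a tree is the sum of the lengths of its edges, an edge labelled $\alpha$ being measured by $|\alpha|$. Let $w_Y(x)$ be the infimum of the masses of all trees from $x$, and set $w(x)=\sup_{Y\ni x}w_Y(x)$.

**Theorem 1.4** (§4). *Let $\sigma$ and $\theta$ be arbitrary, with $\theta$ not necessarily semisimple. For every disc $Y\subset X$ there are $C,t_0>0$ such that*
$$u_h(x)\le C\exp(-2t\,w_Y(x))$$
*for all $x\in Y$, $t\ge t_0$ and $h\in\mathrm{Harm}(t\theta,\sigma)$.*

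#### 1.2.4 The exact exponent

Suppose now that $\theta$ is semisimple, and that $X$ is a disc in a larger surface to which $(\mathfrak P,\theta)$ extends with constant type. Let $d_\alpha(x)$ be the distance to $\partial X$ in the flat metric $|\alpha|^2$, and put $D=\min_\alpha d_\alpha$. Set
$$U_t(x)=\sup\{u_h(x)\mid h\in\mathrm{Harm}(t\theta,\sigma)\}.$$
Let $\underline\rho(x)$ and $\overline\rho(x)$ be the lower and upper limits of $-\frac1{2t}\log U_t(x)$ as $t\to\infty$.

**Theorem 1.5** (§5.2–5.3). *We have $d\le w\le\underline\rho\le\overline\rho\le D$. Suppose moreover that there are a conformal length element $g$ and constants $c_\alpha>0$ such that*
$$c_\alpha g\le|\alpha|\le\sqrt2\,c_\alpha g\quad\text{for all roots }\alpha.\tag{1}$$
*Then $w=D$, and hence $U_t(x)=\exp(-2tD(x)+o(t))$.*

Condition (1) holds for every $\theta$ on a sufficiently small disc around any given point. It also holds whenever the roots are constant multiples of one form. By [K, Lemma 6.2], this includes the Toda case of [M3] for every simple $\mathfrak g$.

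It is natural to expect that the exponent is always $2D$. This is false, so the branching in Theorem 1.4 cannot be omitted.

**Proposition 1.6** (§5.4). *For the split involution of $\mathrm{SL}_3$, there are a regular semisimple $\theta$ on a disc and a point $x$ with $\overline\rho(x)<D(x)$.*

We do not determine the exact exponent when $w<D$. Contributions of different trees may cancel, and we do not claim that $\overline\rho=w$ in general.

**Remark 1.7.** Our trees are the string webs of Gaiotto, Moore and Neitzke [GMN], whose work predicts that web masses govern the large-$t$ behaviour and stresses the family of flat connections used in §4. Fixing a gauge along flow lines, so that the flatness equation produces trees, appears in work of Chan, Leung and Ma [CLM] following Fukaya. Comparison with the Bessel function $I_0$ is used in [CL, DN, M2]. The example in §5.4 is modelled on the new Stokes lines of [BNR].

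## 2 Preliminaries

### 2.1 Linear algebra

We regard $\mathfrak g$ as an algebra of matrices through $\operatorname{ad}$. After a base point is chosen, the points of $\mathrm{Herm}(G)$ are the matrices $h=e^{2v}$ with $v\in\mathfrak g$ self-adjoint. We have $y_h^\dagger=h^{-1}y^*h$ and $|y|_h^2=\operatorname{Tr}(yy_h^\dagger)$.

Any two points are related by $h=h_0e^{2v}$, where $v=v(h_0,h)$ is self-adjoint for both. Their distance is $|v|_{h_0}=|v|_h$, and $\mathrm{Herm}(G)$ has non-positive curvature.

For a non-nilpotent $f=f_s+f_n\in\mathfrak g$, set $\mathfrak l=\ker\operatorname{ad}f_s$ and $N=\{h\mid[f_s,(f_s)_h^\dagger]=0\}$. Let $m$ be the least modulus of a non-zero eigenvalue of $\operatorname{ad}f$.

**Lemma 2.1.**

- *$N$ is non-empty and consists of the $h$ for which $\mathfrak l^\dagger_h=\mathfrak l$.*
- *For $h_0\in N$, we have $N=\{h\mid v(h_0,h)\in\mathfrak l\}$. Thus $N$ is totally geodesic, and the nearest point projection $\pi$ onto $N$ is smooth, with $v(\pi h,h)\perp\mathfrak l$.*
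- *If $(\sigma,\omega)$ is split, $f\in\mathfrak g_1$ is regular semisimple and $\sigma h=h$, then $\pi h=h^{\rm can}$.*

**Proof.** The element $f_s$ lies in a Cartan subalgebra, so $N\neq\emptyset$. If $f_s$ is normal, then $\mathfrak l$ is $\dagger$-stable. Conversely, if $\mathfrak l$ is $\dagger$-stable, so is its centre, which contains $f_s$.

The set $N$ is the locus where $|f_s|_h^2$ attains its minimum, the sum of the squared moduli of the eigenvalues. Along a geodesic $h_0e^{2sv}$ this function is a positive combination of exponentials, and it is strictly convex unless $[v,f_s]=0$. This proves the second claim.

Finally, $\sigma$ is an isometry preserving $N$, so it commutes with $\pi$. Its only fixed point in $N$ is $h^{\rm can}$, by [M3, Proposition 1.8]. ∎

Write $h=h_0e^{2u\xi}$ with $u>0$ and $|\xi|=1$. Let $f=\sum f_\lambda$ be the decomposition into eigenvectors of $\operatorname{ad}\xi$. Then $|\lambda|\le1$, and
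$$S:=\operatorname{Tr}\bigl(\xi([f,f_h^\dagger]-[f,f^\dagger_{h_0}])\bigr)=\sum_\lambda\lambda(e^{2\lambda u}-1)|f_\lambda|_{h_0}^2\ge0.\tag{2}$$

**Lemma 2.2.** *There is $c_0>0$, depending only on $\mathfrak g$, with the following property. If $f$ is semisimple and $h_0=\pi h$, then*
$$2S\ge m^2\Psi(u),\qquad\Psi(u):=\max\{2(1-e^{-2u}),\ c_0(e^{c_0u}-1)\}.$$

**Proof.** All norms are taken at $h_0$. Since $\operatorname{ad}f$ is normal and $\xi\perp\mathfrak l$, we have $\sum\lambda^2|f_\lambda|^2=|[\xi,f]|^2\ge m^2$. Also $\lambda(e^{2\lambda u}-1)\ge\lambda^2(1-e^{-2u})$. This gives the first bound.

For the second, let $\mathfrak a\ni\xi$ be a maximal abelian subspace of self-adjoint elements, with weights $\phi$ on $\mathfrak g$. For a unit vector $\eta\in\mathfrak a$, consider the open neighbourhood
$$\{\xi'\mid\langle\xi',\eta\rangle>1/2,\ \text{ and }\phi(\xi')>\phi(\eta)/2\text{ whenever }\phi(\eta)>0\}.$$
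Finitely many of these cover the unit sphere. Choose $c>0$ such that every positive $\phi(\eta)$ is at least $2c$ for these finitely many $\eta$. Since all pairs $(h_0,\mathfrak a)$ are conjugate, $c$ depends only on $\mathfrak g$.

Choose one of these $\eta$ whose neighbourhood contains $\xi$. The component of $\eta$ orthogonal to $\mathfrak l$ has norm at least $1/2$, so $|[\eta,f]|\ge m/2$. Normality gives $\sum\phi(\eta)|f_\phi|^2=\operatorname{Tr}(\eta[f,f^\dagger])=0$. Hence
$$\frac{m^2}4\le\sum_\phi|\phi(\eta)|\,|f_\phi|^2=2\sum_{\phi(\eta)>0}\phi(\eta)|f_\phi|^2\le2\sum_{\lambda\ge c}|f_\lambda|^2.$$
Every term of (2) is non-negative, so $2S\ge\frac c4m^2(e^{2cu}-1)$. Take $c_0=c/4$. ∎

Applying the first bound to $f_s$, we obtain for every $f$
$$\bigl|[f_s,(f_s)_h^\dagger]\bigr|_h\ge m^2\bigl(1-e^{-2\operatorname{dist}(h,N)}\bigr).\tag{3}$$

### 2.2 Normal form of the Higgs field

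**Lemma 2.3.** *If $X$ is simply connected, $\mathfrak P$ has a holomorphic trivialization in which $\mathfrak l=\ker\operatorname{ad}\theta_s$ is constant.*

**Proof.** Write $\theta=f\,dz$, and let $\mathfrak l$ be the subalgebra at a point $z_0$. The operator $\operatorname{ad}f(z_0)$ is invertible on $\mathfrak g/\mathfrak l$ and raises the grading by one. So the action map $H\times(\mathfrak l\cap\mathfrak g_1)\to\mathfrak g_1$ is a submersion at $(1,f(z_0))$.

After a local gauge transformation we therefore have $f(z)\in\mathfrak l$, with $\operatorname{ad}f(z)$ invertible on $\mathfrak g/\mathfrak l$. Its generalized kernel is contained in $\mathfrak l$, and equals $\mathfrak l$ because the type is constant.

Such frames form a holomorphic principal bundle under the normalizer of $\mathfrak l$ in $H$. The surface $X$ carries a nowhere vanishing holomorphic $1$-form, so it is contractible and Stein. The bundle is trivial by Grauert's theorem. ∎

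In this trivialization $N$ is constant. The form $\theta_s$ is the component of $\theta$ in the centre of $\mathfrak l$, so $\theta_s$ and $\theta_n$ are holomorphic. We obtain a constant decomposition $\mathfrak g=\mathfrak l\oplus\bigoplus_\alpha\mathfrak g^\alpha$, where $\operatorname{ad}\theta_s=\alpha$ on $\mathfrak g^\alpha$. We take the base point of $\mathrm{Herm}(G)$ to be a fixed point of $\sigma$ in $N$, which exists by Cartan's fixed point theorem.

### 2.3 A differential inequality

Put $\Delta=4\partial_z\partial_{\bar z}$ and
$$\Phi(h)=\partial_{\bar z}(h^{-1}\partial_zh)-[f,f_h^\dagger].$$
The harmonic metrics of $\theta=f\,dz$ are the zeros of $\Phi$. The next lemma is a form of [S1, Lemma 3.1] that retains the Higgs term.

**Lemma 2.4.** *Let $h_0$ and $h=h_0e^{2u\xi}$ be smooth metrics, with $|\xi|=1$. Where $u>0$,*
$$\Delta u\ge2S+2\operatorname{Tr}\bigl(\xi(\Phi(h)-\Phi(h_0))\bigr).$$

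**Proof.** Put $v=u\xi$, and let $\nabla$ be the Chern connection of $h_0$. Set
$$J=h^{-1}\partial_zh-h_0^{-1}\partial_zh_0=\frac{1-e^{-2\operatorname{ad}v}}{\operatorname{ad}v}\,\nabla_zv.$$
Then $\operatorname{Tr}(vJ)=\partial_z(u^2)$. The operator applied to $\nabla_zv$ is positive and has $\xi$ as an eigenvector with eigenvalue $2$. Since $\partial_{\bar z}v=(\nabla_zv)^\dagger$, it follows that $\operatorname{Tr}(\partial_{\bar z}v\cdot J)\ge2|\partial_zu|^2$.

Differentiating $\operatorname{Tr}(vJ)=\partial_z(u^2)$ in $\bar z$ now gives $2\partial_z\partial_{\bar z}u\ge\operatorname{Tr}(\xi\,\partial_{\bar z}J)$. Apply (2). ∎

**Corollary 2.5.** *Let $h$ be harmonic.*

- (a) *The distance from $h$ to another harmonic metric is subharmonic.*
- (b) *If a metric $h_0$ agrees with $h$ on the boundary of a disc $Y\subset\{|z|<R\}$, then $\operatorname{dist}(h_0,h)\le R^2\sup_Y|\Phi(h_0)|_{h_0}$ on $Y$.*
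- (c) *The function $u_h$ is subharmonic. If $\theta$ is semisimple, then $\Delta u_h\ge m^2\Psi(u_h)$ where $u_h>0$.*

**Proof.** Parts (a) and (b) follow from $S\ge0$ and the maximum principle. For (c), use Lemma 2.3 locally and take $h_0=\pi h$. Then $\Phi(h_0)\in\mathfrak l$, whereas $\xi\perp\mathfrak l$. Hence $\Delta u_h\ge2S$, and Lemma 2.2 applies. ∎

We also use Donaldson's theorem [D], in the form of [M3, §5.4]. On a disc, every smooth boundary metric extends uniquely to a harmonic metric, smooth up to the boundary. The extension is $\sigma$-invariant if the boundary metric is. By (c), it takes values in $N$ if the boundary metric does.

## 3 The uniform estimate

We prove the upper bound in Theorem 1.3. Replacing $\theta$ by $t\theta$ multiplies $d$ by $t$ and leaves $N$ unchanged, so we take $t=1$. Write $u=u_h$.

### 3.1 A metric of non-negative curvature

Let $a_1,\dots,a_n$ be the non-zero eigenvalues of $\operatorname{ad}f$, which are locally holomorphic. Set
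$$m_k=\Bigl(\sum_i|a_i|^{-2k}\Bigr)^{-1/2k},\qquad\text{so that}\qquad n^{-1/2k}m\le m_k\le m.$$
The function $-\log m_k$ is subharmonic. Therefore $g_k=m_k^2|dz|^2$ is a smooth metric on $X$ of non-negative curvature, and $\Delta_{g_k}u\ge\Psi(u)$ where $u>0$.

Define $d_k$ from $g_k$ in the same way as $d$. Then $d_k\to d$, so it suffices to prove the estimate for $d_k$ with a constant independent of $k$.

Let $r$ be the $g_k$-distance from $x$. For $R<d_k(x)$ the ball $\{r\le R\}$ is compact. If $\phi(|z|)$ is a smooth function, non-decreasing in $|z|$, the Laplacian comparison theorem gives
$$\Delta_{g_k}\phi(r)\le\phi''+\phi'/r$$
in the barrier sense of Calabi [C]. We may therefore use radial Euclidean supersolutions in the maximum principle.

### 3.2 Two barriers

Let $R<d_k(x)$ and $R\le1$. Define $A$ by $e^{c_0A}=1+8/c_0^2$, and put
$$\phi(r)=A+\frac2{c_0}\log\frac R{R^2-r^2}.$$
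With $q=R^2/(R^2-r^2)^2\ge1$, we have
$$\phi''+\phi'/r=8q/c_0\le c_0(e^{c_0\phi}-1)\le\Psi(\phi).$$
Since $\Psi$ is strictly increasing and $\phi\to\infty$ as $r\to R$, we get $u\le\phi(r)$ on the ball. Hence
$$u(x)\le A+\frac2{c_0}\log\frac1{\min\{1,d_k(x)\}}.\tag{4}$$

Next, the inequality $\Delta_{g_k}u\ge2(1-e^{-2u})$ implies
$$\Delta_{g_k}(e^{2u}-1)\ge4(e^{2u}-1)\qquad\text{where }u>0.\tag{5}$$
If $0<R<d_k(x)-1$, then (4) gives $u\le A$ on $\{r\le R\}$. Comparing with a multiple of $I_0(2r)$, we obtain
$$2u(x)\le e^{2u(x)}-1\le e^{2A}/I_0(2R).$$
Let $R\to d_k(x)-1$ and use $I_0(s)\sim e^s/\sqrt{2\pi s}$. Together with (4), this proves the estimate. ∎

## 4 The estimate by trees

We prove Theorem 1.4. We may take $\sigma=\mathrm{id}$. We use Lemma 2.3 and a global coordinate $z$, and we write $L$ for the connected subgroup with Lie algebra $\mathfrak l$. Constants are independent of $t\ge t_0$ and $h$.

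### 4.1 A reference metric

Choose discs $Y\Subset Y_1\Subset Y_2\Subset Y_3$ such that $\partial Y_3$ avoids the discrete set where two different roots take the same value.

**Lemma 4.1.** *There is a harmonic metric $h_1$ of $t\theta$ on $Y_3$, with values in $N$, such that the following holds on $\overline Y_1$ after a holomorphic gauge transformation with values in $L$.*

- *The derivatives of each order of $h_1^{\pm1}$ and $tf_n$ are bounded.*
- *The derivatives of order $k\ge0$ of $v=v(h_1,h)$ are bounded by $C_ke^{-ct}$, with $c>0$ independent of $k$.*

**Proof.** Apply Theorem 1.1 to the adjoint bundle near $\partial Y_3$. The eigenspaces of $\operatorname{ad}f_s$ are orthogonal up to an error $Ce^{-ct}$ there. By (3), $u_h\le Ce^{-ct}$ on $\partial Y_3$ for large $t$.

Let $h_1$ solve the Dirichlet problem with boundary value $\pi h$. It takes values in $N$, and $|v|\le Ce^{-ct}$ by Corollary 2.5(a).

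Both $f_s$ and $(f_s)^\dagger_{h_1}$ are central in $\mathfrak l$, so $h_1$ is also harmonic for $t\theta_n$. The spectral curve of $t\theta_n$ is the zero section for every $t$. Theorem 1.1, with parameter $1$, therefore bounds $|tf_n|_{h_1}$ and the curvature of $h_1$ on $\overline Y_2$.

Let $h_2$ solve the Dirichlet problem for $\theta_s$ on $Y_2$, with the boundary values of $h_1$. It takes values in $N$ and is therefore flat. By Corollary 2.5(b), it is at bounded distance from $h_1$. A holomorphic $L$-valued gauge transformation turns $h_2$ into the base point, without changing $\theta_s$, $N$ or the $\mathfrak g^\alpha$. In this gauge $h_1^{\pm1}$, $h^{\pm1}$ and $tf_n$ are bounded.

The standard interior estimates for harmonic metrics now bound all derivatives of $h_1$ and $tf_n$. Applied on discs of radius $1/t$, they bound the $k$-th derivatives of $h$ by $C_kt^k$. The interpolation inequality $\|v\|_{C^k}\le C\|v\|_{C^0}^{1/2}\|v\|_{C^{2k}}^{1/2}$ gives the last claim, with a smaller $c$. ∎

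### 4.2 The family of flat connections

Let $\zeta=e^\tau\in\mathbb C^*$ and $\Lambda=t(|\zeta|+|\zeta|^{-1})\ge2t$. We work with differential forms on $\overline Y_1\times\mathbb C^*$ modulo $d\tau$, so $1$-forms have components along $dz$, $d\bar z$ and $d\bar\tau$. In this section, $O(\varepsilon)$ means that the quantity and each of its derivatives in $z,\bar z,\tau,\bar\tau$ are bounded by a constant times $\varepsilon$, uniformly in $\zeta$.

Harmonicity says that
$$\nabla^h=d+h^{-1}\partial h+t\zeta^{-1}\theta+t\zeta\,\theta_h^\dagger$$
is flat modulo $d\tau$. Put $\nabla=\nabla^{h_1}$. This connection preserves $\mathfrak l$ and each $\mathfrak g^\alpha$, and on $\mathfrak g^\alpha$ it has the form
$$\nabla=d+t(\zeta^{-1}\alpha+\zeta\bar\alpha)+B,\qquad B=O(\Lambda/t).$$

Let $\kappa=|\zeta|/(1+|\zeta|)$ and $g_0=e^{-2\kappa v}$. Then
$$g_0^{-1}\theta g_0=e^{2\kappa\operatorname{ad}v}\theta,\qquad g_0^{-1}\theta_h^\dagger g_0=e^{-2(1-\kappa)\operatorname{ad}v}\theta^\dagger_{h_1}.$$
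Both $\kappa/|\zeta|$ and $(1-\kappa)|\zeta|$ are $O(1)$. After decreasing $c$, we obtain
$$g_0^{-1}\nabla^hg_0=\nabla+A^0,\qquad A^0=O(e^{-ct}).$$

Let $V_\alpha$ be the real vector field tangent to $Y_1$ with $\alpha(V_\alpha)=\zeta/|\zeta|$, and let $\iota_\alpha$ be contraction with it. On $\mathfrak g^\alpha$-valued forms, Cartan's formula reads
$$\iota_\alpha\nabla+\nabla\iota_\alpha=\mathcal L_{V_\alpha}+\Lambda+B(V_\alpha).\tag{6}$$
A subscript $\alpha$ on a $\mathfrak g$-valued form denotes its $\mathfrak g^\alpha$-component.

### 4.3 Fixing the gauge along trajectories

**Lemma 4.2.** *For every $n>0$ there is a $\mathfrak g$-valued function $\psi=O(e^{-ct}/\Lambda)$ with the following property. Put $g=g_0e^\psi$ and $g^{-1}\nabla^hg=\nabla+A$. Then $A=O(e^{-ct})$, and*
$$\iota_\alpha A_\alpha=O(e^{-nt})\quad\text{on }\overline Y\times\mathbb C^*\text{ for every root }\alpha.$$

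**Proof.** We have $A=\nabla\psi+\Gamma(\psi)$, where
$$\Gamma(\psi)=e^{-\operatorname{ad}\psi}A^0+\sum_{j\ge1}\frac{(-\operatorname{ad}\psi)^j}{(j+1)!}\nabla\psi.$$
If $\psi,\psi'=O(e^{-ct}/\Lambda)$ and $\psi-\psi'=O(\varepsilon/\Lambda)$, then
$$\Gamma(\psi)=O(e^{-ct}),\qquad\Gamma(\psi)-\Gamma(\psi')=O(\varepsilon e^{-ct}).\tag{7}$$

Choose a real function $\chi\in C_c^\infty(Y_1)$ equal to $1$ near $\overline Y$. On $\mathfrak g^\alpha$-valued functions, put $P_\alpha=\chi V_\alpha+\Lambda+B(V_\alpha)$. It agrees with $\iota_\alpha\nabla$ near $\overline Y$.

The solution operator $e^{-sP_\alpha}$ of $\partial_s+P_\alpha=0$ is pull-back by the backward flow of $\chi V_\alpha$, followed by multiplication by a matrix. For $0\le s\le n$ and large $t$, the $k$-th derivatives of this matrix are bounded by
$$C_k(1+\Lambda s)^ke^{-\Lambda s+C\Lambda s/t}\le C_k'e^{-\Lambda s/2}.$$
Set $R_\alpha=\int_0^ne^{-sP_\alpha}\,ds$. If $E=O(\varepsilon)$, with $\varepsilon$ depending only on $t$, then
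$$R_\alpha E=O(\varepsilon/\Lambda),\qquad P_\alpha R_\alpha E=E+O(\varepsilon e^{-nt}).$$

Define functions $\psi^k$ with values in $\bigoplus_\alpha\mathfrak g^\alpha$ by $\psi^0=0$ and
$$\psi^{k+1}_\alpha=-R_\alpha\,\iota_\alpha\Gamma(\psi^k)_\alpha.$$
By (7) and induction, $\psi^{k+1}-\psi^k=O(e^{-(k+1)ct}/\Lambda)$. For $\psi=\psi^{k+1}$, we have on $\overline Y\times\mathbb C^*$
$$\iota_\alpha A_\alpha=\iota_\alpha\bigl(\Gamma(\psi^{k+1})-\Gamma(\psi^k)\bigr)_\alpha+O(e^{-nt}).$$
This is $O(e^{-nt})$ once $(k+2)c\ge n$. ∎

### 4.4 Propagation along trees

**Lemma 4.3.** *If $n$ is sufficiently large, then $|A_\alpha(y,\zeta)|\le Ce^{-ct}e^{-2tw_Y(y)}$ on $\overline Y\times\mathbb C^*$.*

**Proof.** Flatness gives $\nabla A+\frac12[A,A]=0$. By (6),
$$\bigl(\mathcal L_{V_\alpha}+\Lambda+B(V_\alpha)\bigr)A_\alpha=\nabla(\iota_\alpha A_\alpha)-\tfrac12\iota_\alpha[A,A]_\alpha.$$
The derivatives of $V_\alpha$ and the $\mathfrak l$-component of $A$ are bounded. Thus the coefficients of $A_\alpha$ satisfy
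$$|V_\alpha A_\alpha+\Lambda A_\alpha|\le C\frac\Lambda t|A_\alpha|+C\sum_{\beta+\gamma=\alpha}|A_\beta||A_\gamma|+C\Lambda e^{-nt},$$
where $\beta$ and $\gamma$ run over roots.

Fix $\zeta$. Let $y_s$, $0\le s\le s_0$, be the trajectory of $-V_\alpha$ from $y$ until it first meets $\partial Y$. Its phase is $\nu=-\zeta/|\zeta|$, independently of $\alpha$. The bounded function $\operatorname{Re}(\nu^{-1}\int\alpha)$ on $\overline Y$ increases at unit speed along it, so $s_0$ is uniformly bounded.

For large $t$ we have $\Lambda(1-C/t)\ge\max\{2t-2C,\Lambda/2\}$. Integrating along the trajectory therefore gives
$$|A_\alpha(y)|\le Ce^{-ct}e^{-2ts_0}+C\int_0^{s_0}e^{-2ts}\sum_{\beta+\gamma=\alpha}|A_\beta(y_s)||A_\gamma(y_s)|\,ds+Ce^{-nt}.\tag{8}$$

Let $w_\alpha(y)$ be the infimum of the masses of trees from $y$ with label $\alpha$ and phase $\nu$. By the definition of a tree,
$$w_Y(y)\le w_\alpha(y)\le s_0,\qquad w_\alpha(y)\le s+w_\beta(y_s)+w_\gamma(y_s).\tag{9}$$
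We claim that, for $(k+1)c\le n$,
$$|A_\alpha|\le C_ke^{-ct}\bigl(e^{-2tw_\alpha}+e^{-kct}\bigr).$$
The case $k=0$ is known. If the claim holds for $k$, then
$$|A_\beta||A_\gamma|\le Ce^{-2ct}\bigl(e^{-2t(w_\beta+w_\gamma)}+e^{-kct}\bigr),$$
and (8) and (9) give the claim for $k+1$.

The functions $w_\alpha$ are bounded independently of $\zeta$. Choose $k$ with $kc\ge2\sup w_\alpha$ for all $\alpha$, and then choose $n\ge(k+1)c$. ∎

### 4.5 End of the proof

Fix $x\in Y$ and regard $g$ as a function of $\zeta$. It tends uniformly to $1$ as $\zeta\to0$ and to $e^{-2v}$ as $\zeta\to\infty$.

Neither $\nabla^h$ nor $\nabla$ has a $d\bar\tau$-term in its connection form. The $d\bar\tau$-component of $A$ is therefore $\mu=g^{-1}\partial_{\bar\tau}g$. The construction of $g$ gives $|\mu|\le Ct/\Lambda\le Ce^{-|\operatorname{Re}\tau|}$.

Let $a=(f_s)^\dagger_{h_1}(x)$ and $F=gag^{-1}$. Then $F(0)=a$ and $F(\infty)=(f_s)^\dagger_h(x)$. Since $a$ is central in $\mathfrak l$, the derivative $\partial_{\bar\tau}F=g[\mu,a]g^{-1}$ involves only the components $\mu_\alpha$. Lemma 4.3 gives
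$$|\partial_{\bar\tau}F|\le C\min\{\varepsilon,e^{-|\operatorname{Re}\tau|}\},\qquad\varepsilon=e^{-ct}e^{-2tw_Y(x)}.$$
Integrating over the cylinder $\mathbb C/2\pi i\mathbb Z$, we obtain
$$\pi|F(\infty)-F(0)|=\Bigl|\int\partial_{\bar\tau}F\Bigr|\le C\varepsilon\bigl(1+\log(1/\varepsilon)\bigr)\le Ce^{-2tw_Y(x)}.$$
Because $[f_s,a]=0$, the same bound holds for $|[f_s,(f_s)_h^\dagger]|_h$ at $x$. We already know that $u_h\le Ce^{-ct}$ on $Y$, so (3) proves Theorem 1.4. ∎

## 5 Lower bounds

From now on $\theta=f\,dz$ is semisimple and in the normal form of §2.2. Let $\mathfrak p$ be the space of self-adjoint elements of $\mathfrak g_0$. The operator $M=\operatorname{ad}f\operatorname{ad}f^*$ preserves $\mathfrak p$. It vanishes on $\mathfrak l$ and equals $|\alpha/dz|^2$ on $\mathfrak g^\alpha$. We have
$$[f,f^\dagger_{e^{2v}}]=2Mv+O(|v|^2).$$

**Lemma 5.1.** *For every root $\alpha$ there is a constant unit vector $\xi\in\mathfrak p$, orthogonal to $\mathfrak l$, with $M\xi=|\alpha/dz|^2\xi$.*

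**Proof.** The sum of the $\mathfrak g^\beta$ with $|\beta|\equiv|\alpha|$ is stable under $\sigma$ and $*$. On this sum $\operatorname{ad}f$ is invertible and raises the grading by one. So all its graded pieces are non-zero, and the piece of degree $0$ is $*$-stable. ∎

### 5.1 Optimality of the uniform estimate

We prove the second part of Theorem 1.3. After rescaling $z$, we may assume that $m=1$, so $d(0)=R$. The base point is $h^{\rm can}$. Choose $\xi$ as in Lemma 5.1 with $M\xi=\xi$. All constants may depend on $f$, but not on $R$.

Let $h=e^{2v}$ be the harmonic metric with boundary value $e^{2\delta\xi}$, where $\delta>0$ is small. By uniqueness, $h$ is radial. Put $I(r)=I_0(2r)$ and $y=I(r)/I(R)$. We will use
$$(rI')'=4rI,\qquad0\le I'\le2I,\qquad\int_0^RI\,dr\le CI(R).$$

By (5), $|v|\le C\delta y$. With $J=h^{-1}h'$, the equation becomes $(rJ)'=4r[f,f^\dagger_h]$. Integrating gives $|J|\le C\delta y$, and hence $|v'|\le C\delta y$. The functions $q=\operatorname{Tr}(\xi v)$ and $j=\frac12\operatorname{Tr}(\xi J)$ therefore satisfy
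$$j=q'+O(\delta^2y^2),\qquad(rj)'=4r\bigl(q+O(\delta^2y^2)\bigr).$$
For $W=r(jI-qI')$, it follows that $W'=O(\delta^2ry^2I)$, and so $W=O(\delta^2ry^2I)$. Thus
$$(q/I)'=\frac W{rI^2}+\frac{q'-j}I=O\bigl(\delta^2I/I(R)^2\bigr).$$
Integrating, we get $q(0)\ge(\delta-C\delta^2)/I(R)$. For a fixed small $\delta$, this gives $u_h(0)\ge c/I_0(2R)$ for every $R$.

For small $R$, use instead the constant metric $h_0=e^{2s\xi}$, with $s=\log(1/R)$, as boundary value. Then $|\Phi(h_0)|_{h_0}\le Ce^{2s}=CR^{-2}$. Corollary 2.5(b) gives $u_h(0)\ge\log(1/R)-C$. The two bounds together prove the claim. ∎

### 5.2 Comparison of the distances

Following one branch of a tree to $\partial Y$ and exhausting $X$ shows that $d\le w$. A shortest $|\alpha|$-path to $\partial Y$ is a tree with one edge, so $w\le D$. Theorem 1.4 gives $w\le\underline\rho$.

Assume (1), and put $c=\min c_\alpha$. Let $D_Y$ be defined like $D$ with $\partial Y$ in place of $\partial X$, and let $r$ be the $g$-distance to $\partial Y$. Then $D_Y\le\sqrt2\,c\,r$.

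A tree from $x$ with one edge has mass at least $D_Y(x)$. Any other tree has a first edge, with label $\alpha$ and length $\ell$, ending at a branch point $y$. Its mass is at least $\ell+2c\,r(y)$. There are two cases.

- If $c_\alpha\le\sqrt2\,c$, then $|\alpha|\le2cg$. The mass is at least the $|\alpha|$-distance from $x$ to $\partial Y$.
- If $c_\alpha>\sqrt2\,c$, the mass is at least $\sqrt2\,c\,r(x)$.

In both cases the mass is at least $D_Y(x)$. Exhausting $X$ gives $w=D$.

### 5.3 Perturbation of the decoupled metric

Let $X$ be as in §1.2.4, and form $\Phi$ with the Higgs field $t\theta$. For $v:\overline X\to\mathfrak p$, the expression $2e^v\Phi(e^{2v})e^{-v}$ takes values in $\mathfrak p$. It is analytic in $v$ and its derivatives of order at most two, and its linear part is $\mathcal D_tv$, where $\mathcal D_t=\Delta-4t^2M$.

Let $b_t:\partial X\to\mathfrak p$ be smooth, with $C^3$-norm bounded by a power of $t$. There is a unique formal solution $v=\sum_{j\ge1}\epsilon^jv_j$ with boundary value $\epsilon b_t$. It is found by solving successive Dirichlet problems for $\mathcal D_t$. These are scalar problems in a constant basis diagonalizing $M$. By the maximum principle and Schauder estimates, each $v_j$ is bounded in $C^{2,1/2}$ by a power of $t$.

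Write $v^\perp$ for the component of $v$ orthogonal to $\mathfrak l$.

**Lemma 5.2.** *If $|v_j^\perp(x)|\ge e^{-2at-o(t)}$ for some $j$, then $\overline\rho(x)\le a$.*

**Proof.** Fix $\delta>0$ and $n\ge j$. For real $\epsilon$ with $|\epsilon|\le e^{-\delta t}$, put $v^\epsilon=\sum_{i\le n}\epsilon^iv_i$. Then $|\Phi(e^{2v^\epsilon})|\le Ce^{-n\delta t}$ for large $t$. By Corollary 2.5(b), the element of $\mathrm{Harm}(t\theta,\sigma)$ with the same boundary value lies within $Ce^{-n\delta t}$ of $e^{2v^\epsilon}$.

Non-positive curvature gives $\operatorname{dist}(e^{2v},N)\ge|v^\perp|$. Hence
$$|(v^\epsilon)^\perp(x)|\le U_t(x)+Ce^{-n\delta t}.$$
The coefficients of a polynomial of degree $n$ are bounded by a constant times its maximum on $[-1,1]$. After rescaling $\epsilon$, we obtain
$$e^{-j\delta t}|v_j^\perp(x)|\le C\bigl(U_t(x)+e^{-n\delta t}\bigr).$$
Choosing $n$ with $(n-j)\delta>2a$ gives $\overline\rho(x)\le a+j\delta/2$. Let $\delta\to0$. ∎

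We now prove $\overline\rho\le D$. Fix a root $\alpha$, and take $b_t=\xi$ from Lemma 5.1. Then $v_1=\varphi\xi$, where
$$\Delta\varphi=4t^2|\alpha/dz|^2\varphi,\qquad\varphi|_{\partial X}=1.$$
In particular, $\varphi\ge0$.

The inverse of the flat coordinate $\int_x\alpha$ maps the closed disc of radius $d_\alpha(x)$ into $\overline X$, and some point of its boundary circle goes to $\partial X$. The mean of $\varphi$ over this circle equals $I_0(2td_\alpha(x))\,\varphi(x)$. This mean is at least a negative power of $t$, because $\varphi=1$ at one point of the circle and its gradient is polynomially bounded.

So $\varphi(x)\ge e^{-2td_\alpha(x)-o(t)}$, and Lemma 5.2 gives $\overline\rho(x)\le d_\alpha(x)$. This completes the proof of Theorem 1.5. ∎

### 5.4 An example with a branching tree

We prove Proposition 1.6. Let $G=\mathrm{SL}_3$ and $\sigma(g)={}^tg^{-1}$. Let $\theta=\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3)$ be traceless, with
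$$\beta=\lambda_1-\lambda_2=(1+z)\,dz,\qquad\gamma=\lambda_2-\lambda_3=(1-z)\,dz.$$
Then $\alpha=\beta+\gamma=2\,dz$. The primitives $Z_\beta=\frac12(1+z)^2$ and $Z_\gamma=-\frac12(1-z)^2$ satisfy $Z_\beta+Z_\gamma=2z$.

Take $x=4i$ and $X=\{|z-iR|<R'\}$, where $R<R'<\sqrt{R^2+1}$ and $R$ is large. Then $\pm1\notin\overline X$, so $\theta$ is regular semisimple near $\overline X$.

The disc $X$ contains $\{|z-x|\le4\}$, so $d_\alpha(x)>8$. The function $Z_\beta$ maps the upper half plane biholomorphically onto $\mathbb C\setminus[0,\infty)$, and $Z_\beta(x)$ is at distance $17/2$ from the slit. Hence $d_\beta(x)>8$ for large $R$, and the same holds for $\gamma$ by symmetry. Thus $D(x)>8$.

Let $K_0$ be the modified Bessel function of the second kind. Put $\varphi_\beta=K_0(2t|Z_\beta|)$ and $\varphi_\gamma=K_0(2t|Z_\gamma|)$. In terms of the matrix units $E_{jk}$, set
$$v_1=i\varphi_\beta(E_{12}-E_{21})+i\varphi_\gamma(E_{23}-E_{32}).$$
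This is $\mathfrak p$-valued and satisfies $\mathcal D_tv_1=0$. We use its boundary value as $b_t$. Expanding $\Phi$ to second order gives
$$\mathcal D_tv_2=4[\partial_{\bar z}v_1,\partial_zv_1]-4t^2\bigl[[f,v_1],[f^*,v_1]\bigr].$$
The entry $q=(v_2)_{13}$ therefore vanishes on $\partial X$ and satisfies $(\Delta-16t^2)q=Q$. Using $K_0'(s)/K_0(s)=-1+O(1/s)$, we find, uniformly on $\overline X$,
$$Q=8it^2\Bigl(\operatorname{Im}\bigl[(1+z)(1-\bar z)(1+\bar\nu_\beta\nu_\gamma)\bigr]+O(1/t)\Bigr)\varphi_\beta\varphi_\gamma,$$
where $\nu_\beta=Z_\beta/|Z_\beta|$ and $\nu_\gamma=Z_\gamma/|Z_\gamma|$.

Define, by integration with respect to area,
$$q_0(z)=-\frac1{2\pi}\int_XK_0(4t|z-y|)\,Q(y).$$
The difference $q-q_0$ is bounded and solves the homogeneous equation. Comparison with $I_0(4t|z-x|)$ gives $|q(x)-q_0(x)|\le Ce^{-(16+\delta)t}$ for some $\delta>0$, because $\operatorname{dist}(x,\partial X)>4$.

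The exponential factor in the integral for $q_0(x)$ is $e^{-2tT(y)}$, where
$$T(y)=2|x-y|+|Z_\beta(y)|+|Z_\gamma(y)|\ge|2(x-y)+Z_\beta(y)+Z_\gamma(y)|=8.$$
Equality requires all three summands to lie in $i\mathbb R_{\ge0}$. This happens only at $y=i$, where $Z_\beta=Z_\gamma=i$. At that point the imaginary part appearing in $Q$ equals $4$.

So $Q/i$ has positive real part, comparable to $t^2\varphi_\beta\varphi_\gamma$, near the unique minimum of $T$. The rest of $X$ contributes an exponentially smaller amount. It follows that $|q(x)|=e^{-16t+o(t)}$, and Lemma 5.2 gives
$$\overline\rho(x)\le8<D(x).$$
The dominant contribution comes from the tree that runs from $4i$ to $i$ and there splits towards $-1$ and $1$. ∎
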